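\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\title[Existentially closed actions via Baire category]{Existentially closed actions of free groups via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers

\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\APA}{\mathrm{APA}}
\newcommand{\PMP}{\mathrm{PMP}}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
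\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berenstein, Henson and Ibarluc\'ia that the probability measure-preserving actions of a free group have a model completion, which is stable and eliminates quantifiers. The proof rests on one observation: in an $\aleph_0$-stable theory, an automorphism of a separable model that is close to the identity has an extension that is close to the identity.

The argument applies to free group actions on the models of any model complete, $\aleph_0$-categorical, $\aleph_0$-stable metric theory. This includes the general theorem of the same authors, as well as the case of $L^p$ Banach lattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
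\tableofcontents

\section{Introduction}

A probability measure-preserving (\emph{pmp}) action of a countable group is \emph{existentially closed} (\emph{e.c.}) if every finite configuration of events in an extension can be approximately reproduced in the action itself, relative to finitely many given events. When the e.c.\ actions form an elementary class in continuous logic, their theory is the \emph{model completion} of the theory of all pmp actions of the group. The first non-amenable groups for which this was shown to happen are the free groups $\mbF_k$. The result is due to Berenstein, Henson and Ibarluc\'ia \cite[Thms.~1.1 and~5.8]{BHI}, and the purpose of this paper is to give it a simpler proof.

\begin{theorem}[See Theorem~\ref{thm:pmp}]\label{thm:intro-pmp}
For every $k\leq\omega$, the theory of pmp $\mbF_k$-actions has a model completion. It is complete and stable, and it eliminates quantifiers. In its models, algebraic closure is given by the generated subsystem, and forking independence by conditional independence of the generated subsystems.
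\end{theorem}

The proof in \cite{BHI} starts from a description of the e.c.\ actions in terms of approximate independence, adapted from a scheme of Pillay that has its roots in the work of Lascar \cite{LasBeaux}. To turn this description into axioms, one has to show that the distance between strong types and the distance to a non-forking extension are definable. This leads to two hypotheses, \emph{exactness} and \emph{continuous symmetry} of independence, which are verified for probability algebras through a strong homogeneity property.

Goldbring, Seward and Tucker-Drob \cite{GST} later gave ergodic-theoretic proofs. For free groups they obtain axioms from two properties, the \emph{extension-MD property} and the \emph{definable cocycle property}. They also show that the model companion exists if and only if certain maps between spaces of invariant measures are open, and they verify this for all approximately treeable groups.

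Our proof shares with the latter criterion the idea that the heart of the matter is an openness statement. We prove such a statement in the automorphism group, where it takes a few lines. By the Baire category theorem, automorphisms close to the identity have extensions close to the identity (Lemma~\ref{l:small}). The generators of a free group can be perturbed at will, so a condition that is solvable in an extension of one action is also solvable in an extension of each nearby action (Lemma~\ref{l:open}). By the Ryll-Nardzewski theorem, a formula can guarantee that an action is nearby up to conjugacy, and this produces the axioms (Proposition~\ref{p:elementary}).

These three steps involve no forking, imaginaries or cocycles, and no preliminary description of the e.c.\ actions. They prove the following.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro-general}
If $T$ is a model complete, $\aleph_0$-categorical, $\aleph_0$-stable metric theory and $k\leq\omega$, then the $\mbF_k$-actions on models of $T$ have a model completion.
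\end{theorem}

The general theorem of \cite[Thm.~3.10]{BHI} has the same conclusion, for theories that are model complete, $\aleph_0$-categorical, exact and superstable, and whose independence relation is continuously symmetric. Such theories are $\aleph_0$-stable (Lemma~\ref{l:superstable}), so we recover that result too, and continuous symmetry turns out to be unnecessary. Theorem~\ref{thm:intro-general} also covers two examples that fall outside those hypotheses. One is Hilbert spaces, where the result is due to Berenstein \cite{Ber}. The other is atomless $L^p$ Banach lattices, where it answers the free group case of a question of Scielzo \cite[Question~4.13]{Sci}.

Our axioms are less explicit than those of \cite{BHI} and \cite{GST}, and we neither use nor reprove the concrete characterizations of e.c.\ actions given there. Once axiomatizability is known, the remaining assertions of Theorem~\ref{thm:intro-pmp} follow by standard arguments, which we include.

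We assume familiarity with continuous logic and basic stability theory, as in \cite{BBHU,BU}. Languages are countable, formulas take values in $[0,1]$, and finite tuples carry the maximum distance.

\noindent\hrulefill

\section{Extending small automorphisms}\label{s:small}

The following hypotheses are in force in this section and the next.

\begin{assumption}\label{a:main}
$T$ is a model complete, $\aleph_0$-categorical, $\aleph_0$-stable theory in a language $\mcL$. Its separable model is $M$, and $G=\Aut(M)$.
\end{assumption}

Automorphism groups carry the topology of pointwise convergence, so $G$ is a Polish group. The space $S_n(M)$ of $n$-types over $M$ has its compact logic topology and also a metric, $d(p,q)$ being the least distance between a realization of $p$ and a realization of $q$. That $T$ is $\aleph_0$-stable means that $(S_n(M),d)$ is separable for every $n$.

We call $N\models T$ \emph{large over} a subset $X$ if it is $\kappa$-saturated and strongly $\kappa$-homogeneous for some uncountable $\kappa>|X|$. Every model has an elementary extension that is large over it \cite[\S7]{BBHU}.

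The proof of the next lemma is the classical argument of Banach and Pettis for automatic continuity (cf.\ \cite[\S9.C]{Kec}), applied to the action of $G$ on types.

\begin{lem}\label{l:small}
Let $N\succeq M$ be large over $M$, and let $c\in N^n$ and $\epsilon>0$. There are a finite tuple $e$ in $M$ and $\delta>0$ such that every $g\in G$ with $d(ge,e)<\delta$ extends to some $h\in\Aut(N)$ with $d(hc,c)<\epsilon$.
\end{lem}
\begin{proof}
Let $p=\tp(c/M)$. The group $G$ acts on $S_n(M)$ by isometries. The map $g\mapsto gp$ is continuous for the logic topology, because the value of a formula $\varphi(y,m)$ at $gp$ is $\varphi(c,g\inv m)$.

Cover $S_n(M)$ by countably many closed balls of radius $\epsilon/3$. They are closed in the logic topology: the ball with center $q$ is a projection of the compact subset of $S_{2n}(M)$ defined by $q(y')$ and $d(y,y')\leq\epsilon/3$. Their preimages under $g\mapsto gp$ thus form a countable closed cover of $G$. By the Baire category theorem, one of the preimages contains a non-empty open set $W$. For $u,v\in W$ we have
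\[d(u\inv vp,p)=d(vp,up)\leq 2\epsilon/3.\]
Choose $e$ and $\delta$ so that $d(ge,e)<\delta$ implies $g\in W\inv W$. For any such $g$ we have $d(gp,p)<\epsilon$, so $gp$ has a realization $c'\in N^n$ with $d(c',c)<\epsilon$. The map $g\cup\{c\mapsto c'\}$ is elementary, and we extend it to an automorphism $h$ of $N$.
\end{proof}

Fix $k\leq\omega$. Let $\mcL_k$ be $\mcL$ together with function symbols $\sigma_i,\sigma_i\inv$ for $i<k$. Let $T_k$ be $T$ together with axioms saying that $\sigma_i$ and $\sigma_i\inv$ are mutually inverse $\mcL$-automorphisms. The models of $T_k$, or \emph{$\mbF_k$-actions}, are thus the pairs $(N,\rho)$ where $N\models T$ and $\rho$ is an arbitrary element of $\Aut(N)^k$.

\begin{defin}
Let $A\models T_k$, let $\psi(x,y)$ be a quantifier-free $\mcL_k$-formula, and let $a\in A^x$ and $r>0$. The condition $\psi(a,y)<r$ is \emph{solvable over $A$} if it has a solution in some model of $T_k$ extending $A$. The model $A$ is \emph{existentially closed} if $\inf_y\psi(a,y)\leq r$ holds in $A$ for every condition $\psi(a,y)<r$ that is solvable over $A$.
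\end{defin}

\begin{lem}\label{l:open}
Suppose $\psi(a,y)<r$ is solvable over $(M,\tau)$, where $\tau\in G^k$. There are a finite set $I\subseteq k$, a finite tuple $e$ in $M$ and $\delta>0$ such that $\psi(a',y)<r$ is solvable over $(M,\tau')$ whenever $a'\in M^x$ and $\tau'\in G^k$ satisfy
\begin{equation}\label{eq:near}
d(a',a)<\delta\quad\text{and}\quad d(\tau'_ie,\tau_ie)<\delta\ \text{ for all }i\in I.
\end{equation}
\end{lem}
\begin{proof}
Let $b$ be a solution in $(N,\rho)\supseteq(M,\tau)$. By model completeness, $M\preceq N$. After enlarging $N$ and extending each $\rho_i$, we may assume that $N$ is large over $M$.

The action of the topological group $\Aut(N)$ on $N$ is continuous, so the value of $\psi(a',b)$ in $(N,\rho')$ depends continuously on $(a',\rho')\in M^x\times\Aut(N)^k$. Hence there are a finite $I\subseteq k$, a finite tuple $c$ in $N$ and $\epsilon>0$ such that this value is less than $r$ whenever $d(a',a)<\epsilon$ and $d(\rho'_ic,\rho_ic)<\epsilon$ for all $i\in I$. Take $e$ and $\delta\leq\epsilon$ as given by Lemma~\ref{l:small} for $c$ and $\epsilon$.

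Now assume \eqref{eq:near}. For $i\in I$, the automorphism $\tau_i\inv\tau'_i$ moves $e$ by less than $\delta$, so it extends to $h_i\in\Aut(N)$ with $d(h_ic,c)<\epsilon$. Then $\rho'_i=\rho_ih_i$ extends $\tau'_i$ and satisfies $d(\rho'_ic,\rho_ic)<\epsilon$. For $i\notin I$, let $\rho'_i\in\Aut(N)$ be any extension of $\tau'_i$. Then $(N,\rho')$ extends $(M,\tau')$ and satisfies $\psi(a',b)<r$.
\end{proof}

\noindent\hrulefill

\section{Axiomatizing existential closedness}\label{s:main}

We keep Assumption~\ref{a:main}. Since $T$ is model complete, $T_k$ is inductive. We will use the basic facts on inductive theories (see \cite[Ch.~8]{Hod}, and \cite[\S3]{Usv} for the metric setting). Every model of such a theory embeds in an e.c.\ model, and if the e.c.\ models form an elementary class then their theory is the model companion. The companion is a model completion if the original theory has the amalgamation property, and it eliminates quantifiers if that theory is moreover universal.

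We also need the following form of the Ryll-Nardzewski theorem \cite[\S12]{BBHU}. It expresses that the distance to a $G$-orbit is a definable predicate.

\begin{fact}\label{f:RN}
For every $u\in M^n$ and $\eta>0$ there is an $\mcL$-formula $\theta$ such that $\theta(u)=0$ and, for every $u'\in M^n$ with $\theta(u')<1$, there is $g\in G$ with $d(gu',u)<\eta$.
\end{fact}

Amalgamation is well known, by an argument of Lascar \cite[Thm.~3.3]{LasAutour} that we recall.

\begin{lem}\label{l:amalg}
Any two models $B,C\models T_k$ extending $A\models T_k$ can be amalgamated over $A$ in a model of $T_k$, in such a way that they are independent over $A$ in the sense of $T$.
\end{lem}
\begin{proof}
Place the $\mcL$-reducts of $B$ and $C$ independently over $A$ in a model $N\models T$ that is large over both. Let $\beta$ and $\gamma$ interpret $\sigma_i$ in $B$ and in $C$, and extend $\gamma$ to $\tilde\gamma\in\Aut(N)$. If $b$ enumerates $B$, then $b$ and $\tilde\gamma\inv\beta b$ have the same $\mcL$-type over $A$, and both are independent from $C$ over $A$. Types over $A$ are stationary, so the two tuples have the same type over $C$. Thus $\beta\cup\gamma$ is elementary, and we interpret $\sigma_i$ in $N$ by any automorphism extending it.
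\end{proof}

In particular, an elementary substructure $A$ of an e.c.\ model $B$ is e.c., because a condition that is solvable over $A$ is, by amalgamation, solvable over $B$.

\begin{prop}\label{p:elementary}
The existentially closed models of $T_k$ form an elementary class.
\end{prop}
\begin{proof}
Let $T_k^*$ be their common theory. Let $A\models T_k^*$ and suppose $\psi(a,y)<r$ is solvable over $A$. We must show that $\inf_y\psi(a,y)\leq r$ in $A$. Passing to a separable elementary substructure containing $a$, we may assume that $A=(M,\tau)$.

Take $I$, $e$ and $\delta$ from Lemma~\ref{l:open}. Take $\theta$ from Fact~\ref{f:RN} for $u=(a,e,(\tau_ie)_{i\in I})$ and $\eta=\delta/2$. Consider the statement
\begin{equation}\label{eq:axiom}
\text{for all $x,z$: if }\ \theta\big(x,z,(\sigma_iz)_{i\in I}\big)<1,\ \text{ then }\ \inf_y\psi(x,y)\leq r.
\end{equation}
It is expressed in continuous logic by the condition
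\[\sup_{x,z}\,\min\Big(1-\theta\big(x,z,(\sigma_iz)_{i\in I}\big),\ \max\big(\inf_y\psi(x,y)-r,\,0\big)\Big)=0.\]

We claim that \eqref{eq:axiom} holds in every e.c.\ model. By the observation preceding the proposition, it is enough to consider a separable one, say $(M,\tau')$. Suppose that $\theta(u')<1$, where $u'=(a',e',(\tau'_ie')_{i\in I})$, and choose $g\in G$ with $d(gu',u)<\delta/2$. Replacing $(\tau',a',e')$ by its isomorphic copy $(g\tau'g\inv,ga',ge')$, we may assume that $d(u',u)<\delta/2$. Then $d(a',a)<\delta$ and, for $i\in I$,
\[d(\tau'_ie,\tau_ie)\leq d(e,e')+d(\tau'_ie',\tau_ie)<\delta.\]
By Lemma~\ref{l:open}, $\psi(a',y)<r$ is solvable over $(M,\tau')$. This model is e.c., so it satisfies $\inf_y\psi(a',y)\leq r$, which proves the claim.

Hence \eqref{eq:axiom} belongs to $T_k^*$ and holds in $A$. Taking $x=a$ and $z=e$ finishes the proof.
\end{proof}

Combining Proposition~\ref{p:elementary} with Lemma~\ref{l:amalg}, we obtain:

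\begin{theorem}\label{thm:main}
Under Assumption~\ref{a:main}, the theory $T_k$ has a model completion $T_k^*$ for every $k\leq\omega$.
\end{theorem}

\noindent\hrulefill

\section{Particular cases}\label{s:cases}

\subsection{Actions on probability algebras}

Let $\APA$ be the theory of atomless probability algebras. We write $A\pind_CB$ when the $\sigma$-algebras generated by $A$ and by $B$ are conditionally independent over the one generated by $C$. The following properties are standard; see \cite[\S16]{BBHU} and \cite{BH}.

\begin{fact}\label{f:APA}
The theory $\APA$ is $\aleph_0$-categorical and $\aleph_0$-stable, and it eliminates quantifiers. The substructures of its models are the probability algebras. Types over arbitrary subsets of a model are stationary, and forking independence is the relation $\pind$.
\end{fact}

Let $\PMP_k$ be the universal $\mcL_k$-theory of probability algebras with $k$ automorphisms. For a subset $S$ of a model, let $\gen S$ be the $\mcL_k$-substructure it generates, that is, the least invariant $\sigma$-subalgebra containing $S$.

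Below, quantifier elimination, stability and the description of algebraic closure are deduced as in \cite[Cor.~3.11]{BHI}. For independence we use invariant types, which avoids checking the axioms of an independence relation.

\begin{theorem}\label{thm:pmp}
For every $k\leq\omega$, the theory $\PMP_k$ has a model completion $\PMP_k^*$. It is complete and stable, and it eliminates quantifiers. For subsets $A,B,C$ of any of its models:
\begin{enumerate}
\item $A$ is forking independent from $B$ over $C$ if and only if $\gen A\pind_{\gen C}\gen B$;
\item the (real) algebraic closure of $A$ is $\gen A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} applies to $\APA$, and we let $\PMP_k^*=\APA_k^*$. Since $\APA$ eliminates quantifiers and all its types are stationary, the proof of Lemma~\ref{l:amalg} works unchanged for $A,B,C\models\PMP_k$. It amalgamates $B$ and $C$ in a model of $\APA_k$ with $B\pind_AC$; this is the relatively independent joining. Thus $\PMP_k$ has the amalgamation property, and its models embed in models of $\APA_k$. It follows that $\PMP_k^*$ is its model completion and eliminates quantifiers. It is complete because all its models share the substructure $\{0,1\}$.

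The $\sigma_i$ commute with the Boolean operations. So every quantifier-free $\mcL_k$-formula $\psi(x,y)$ can be written as $\varphi\big((wx)_{w\in F},(wy)_{w\in F}\big)$, for an $\mcL$-formula $\varphi$ and a finite set $F\subseteq\mbF_k$. As $\varphi$ is stable, so is $\psi$. By quantifier elimination, $\PMP_k^*$ is stable. For the same reason, the $\mcL_k$-type of a tuple $a$ over an $\mcL_k$-substructure $D$ is determined by the $\mcL$-type of $(wa)_{w\in\mbF_k}$ over $D$.

For (1), work in a monster model $\mfU\models\PMP_k^*$ and let $a$ enumerate $A$. Since $\gen C\subseteq\dcl(C)$, we may assume that $C=\gen C$. For every $\mcL_k$-substructure $D$ with $C\subseteq D\subseteq\mfU$, there is exactly one extension $p_D$ of $\tp(a/C)$ to $D$ whose realizations $a'$ satisfy $\gen{a'}\pind_CD$. Indeed, existence follows from the independent amalgamation of $\gen{AC}$ and $D$ over $C$, together with quantifier elimination. Uniqueness follows from stationarity in $\APA$ and the previous paragraph.

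By uniqueness, $p_\mfU$ restricts to each $p_D$ and is invariant under $\Aut(\mfU/C)$. In particular, it does not fork over $C$. In a stable theory the global non-forking extensions of a type over $C$ are all conjugate over $C$, so $p_\mfU$ is the only one. Hence $a$ is forking independent from $D$ over $C$ if and only if it realizes $p_D$, that is, if and only if $\gen A\pind_CD$. To conclude, take $D=\gen{BC}$, which is contained in $\dcl(BC)$ and is the $\sigma$-algebra generated by $\gen B\cup C$.

For (2), suppose $b$ is algebraic over $A$. Then $b$ is forking independent from itself over $A$, so by (1) its conditional probability $f$ over $\gen A$ satisfies $f=f^2$. Thus $f$ is the indicator function of some $c\in\gen A$. Then $\mu(b)=\mu(c)=\mu(b\cap c)$, so $b=c\in\gen A$. The reverse inclusion is clear.
\end{proof}

\subsection{Exact superstable theories}

We now recover the general theorem of \cite{BHI}. In the terminology used there, an $\aleph_0$-categorical theory with separable model $M$ is \emph{exact} if $(M,a)$ is $\aleph_0$-categorical for every finite tuple $a$. A stable theory is \emph{superstable} if for every finite tuple $b$, set $C$ and $\epsilon>0$, there are a finite set $A\subseteq C$ and a tuple $b'$ with $d(b,b')<\epsilon$ that is independent from $C$ over $A$. (One also asks that $b$ and $b'$ have the same strong type over $A$, which we will not need.)

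Here $\acl$ includes imaginaries, so that types over $\acl(A)$ are stationary. Like \cite{BHI}, we use the following result of Ben Yaacov \cite[Prop.~1.15]{Ben}: if $(M,A)$ is $\aleph_0$-categorical, then so is $(M,\acl(A))$.

\begin{lem}\label{l:superstable}
Every $\aleph_0$-categorical, exact, superstable theory is $\aleph_0$-stable.
\end{lem}
\begin{proof}
Fix $n$ and a countable dense set $C\subseteq M$. For finite $A\subseteq C$ and $c\in M^n$, let $q_A(c)\in S_n(M)$ be the non-forking extension of $\tp(c/\acl(A))$. Realizing the non-forking extension of $\tp(cc'/\acl(A))$ shows that $d(q_A(c),q_A(c'))\leq d(c,c')$. Hence the image of $q_A$ is separable.

Since $(M,\acl(A))$ is $\aleph_0$-categorical, every $n$-type over $\acl(A)$ is realized in $M$. So the image of $q_A$ contains every type in $S_n(M)$ that does not fork over $A$. As $M\subseteq\dcl(C)$, superstability implies that the union of these countably many images is dense in $(S_n(M),d)$.
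\end{proof}

\begin{cor}
If $T$ is model complete, $\aleph_0$-categorical, exact and superstable, then $T_k$ has a model completion for every $k\leq\omega$.
\end{cor}

It is asked in \cite[Question~1.4]{BHI} whether this conclusion holds without exactness. Theorem~\ref{thm:main} gives a positive answer for $\aleph_0$-stable theories. A positive answer in general would follow from one to the next question, which we have not been able to settle.

\begin{question}
Is every $\aleph_0$-categorical, superstable metric theory $\aleph_0$-stable?
\end{question}

\subsection{Actions on Banach lattices}

For $1\leq p<\infty$, the theory of (unit balls of) atomless $L^p$ Banach lattices is not exact. It does, however, eliminate quantifiers, and it is $\aleph_0$-categorical and $\aleph_0$-stable; see \cite[\S17]{BBHU} and \cite{BBH}. Theorem~\ref{thm:main} therefore gives:

\begin{cor}
For $1\leq p<\infty$ and $k\leq\omega$, the theory of $\mbF_k$-actions on atomless $L^p$ Banach lattices has a model completion.
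\end{cor}

\noindent\hrulefill

\begin{thebibliography}{BBHU08}

\bibitem[Ben18]{Ben}
I.~Ben Yaacov, \emph{On a Roelcke-precompact Polish group that cannot act transitively on a complete metric space}, Israel J. Math. \textbf{224} (2018), 105--132.

\bibitem[BBH11]{BBH}
I.~Ben Yaacov, A.~Berenstein, and C.~W. Henson, \emph{Model-theoretic independence in the Banach lattices $L_p(\mu)$}, Israel J. Math. \textbf{183} (2011), 285--320.

\bibitem[BBHU08]{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge Univ. Press, 2008, pp.~315--427.

\bibitem[BU10]{BU}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[Ber07]{Ber}
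A.~Berenstein, \emph{Hilbert spaces with generic groups of automorphisms}, Arch. Math. Logic \textbf{46} (2007), 289--299.

\bibitem[BH23]{BH}
A.~Berenstein and C.~W. Henson, \emph{Model theory of probability spaces}, Model theory of operator algebras, De Gruyter, 2023; arXiv:2302.01519.

\bibitem[BHI24]{BHI}
A.~Berenstein, C.~W. Henson, and T.~Ibarluc\'ia, \emph{Existentially closed measure-preserving actions of free groups}, Fund. Math. \textbf{264} (2024), 241--282; arXiv:2203.10178.

\bibitem[GST25]{GST}
I.~Goldbring, B.~Seward, and R.~Tucker-Drob, \emph{Existentially closed measure-preserving actions of approximately treeable groups}, arXiv:2507.03195.

\bibitem[Hod93]{Hod}
W.~Hodges, \emph{Model theory}, Cambridge Univ. Press, 1993.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math., vol.~156, Springer, 1995.

\bibitem[Las91a]{LasAutour}
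D.~Lascar, \emph{Autour de la propri\'et\'e du petit indice}, Proc. London Math. Soc. (3) \textbf{62} (1991), 25--53.

\bibitem[Las91b]{LasBeaux}
D.~Lascar, \emph{Les beaux automorphismes}, Arch. Math. Logic \textbf{31} (1991), 55--68.

\bibitem[Sci24]{Sci}
A.~M. Scielzo, \emph{Amenable group actions on $L_p$ lattices}, arXiv:2402.10112.

\bibitem[Usv08]{Usv}
A.~Usvyatsov, \emph{Generic separable metric structures}, Topology Appl. \textbf{155} (2008), 1607--1617.

\end{thebibliography}

\end{document}
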